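\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A short construction of doubling measures with nearly optimal
upper and lower exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bylund and Gudayol proved that a compact pseudo-metric space of finite upper
dimension carries a measure whose growth exponents are arbitrarily close to
the upper and lower dimensions of the space. We give a short, self-contained
proof. It starts from a counting measure and multiplies it by one explicit
Lipschitz function at each scale, going from small scales to large ones.
\end{abstract}

\section{Introduction}

A measure $\mu$ on a compact metric space $X$ is doubling if
$\mu(B(x,2R))\le C\mu(B(x,R))$ for all balls. A more precise way of describing
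how $\mu$ responds to dilation is to look for exponents $t'\le s'$ such that
\begin{equation}\label{goal}
C^{-1}k^{t'}\mu(B(x,R))\le\mu(B(x,kR))\le Ck^{s'}\mu(B(x,R))
\end{equation}
whenever $x\in X$ and $0<R\le kR\le1$.

Volberg and Konyagin (\cite{VK}) found a measure satisfying the right
inequality for any given $s'$ above the upper (Assouad) dimension of $X$.
Luukkainen and Saksman (\cite{LS}) carried this over to complete spaces.
Bylund and Gudayol (\cite{BG}) showed that both inequalities can be achieved
at once, for any given $t'$ below the lower dimension, and they allowed $X$ to
be a pseudo-metric space. Following \cite{VK}, they spread mass over finer and
finer nets and then correct it by transfers between pairs of nearby points.
Much of the work lies in showing that later transfers do not spoil earlier
ones and that mass does not travel far.

Wu (\cite{Wu}) gave a construction of doubling measures without these
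corrections. K\"aenm\"aki, Rajala and Suomala (\cite{KRS}) gave a simple one
based on nested cubes, and remarked that it yields every $s'$ above the upper
dimension. The closest work to ours is that of K\"aenm\"aki and Lehrb\"ack
(\cite[Theorems 3.2 and 3.4]{KL}), who used the same cubes to obtain, on a
metric space, a doubling measure satisfying the left inequality. For subsets
of the line, both exponents are treated with these cubes in \cite{HMZ}. In
this approach one builds the cubes, extends a function on cubes to a measure,
and handles balls that meet several cubes by tracing these back to a common
ancestor.

Here we prove the full two-sided theorem with no transfers, no cubes and no
relation between the nets at different scales. Suppose that a measure gives
mass about $1$ to every ball of radius $r/A$, where $A$ is a large constant.
We write down a Lipschitz density, with values in $[A^{-s'},A^{-t'}]$, which
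makes the mass of every ball of radius $r$ about $1$ (Lemma \ref{main}). After
iterating, the mass of a ball is comparable to the product of the coarser
densities at its centre, and (\ref{goal}) can be read off from that product.

Several ingredients are borrowed. Renormalizing from small scales to large
ones and then taking a weak limit is the scheme of the usual proof of
Frostman's lemma (\cite[Theorem 8.8]{Mat}). Products of densities at
successive scales are a classical source of doubling measures on the line
(\cite{Kah}), and we estimate our product by the bounded distortion argument
familiar from dynamics. Absorbing constants into a large ratio $A$ is as in
\cite{VK,BG}. Finally, our density is a small constant plus a surplus near the
points of a net, and so is a continuous relative of the weights in
\cite{KRS,KL}. We have not found this combination in the literature.

\section{Definitions and statements of results}

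We keep the notation of \cite{BG}. A pseudo-metric (now usually called a
quasi-metric) on a non-empty set $X$ is a symmetric function
$d:X\times X\to[0,\infty)$ that vanishes exactly on the diagonal and
satisfies, for some $C_d\ge1$,
$$
d(x,z)\le C_d\,(d(x,y)+d(y,z)),\qquad x,y,z\in X.
$$
Put $B(x,r)=\{y:d(x,y)<r\}$. A set is $R$-separated if its points are at
mutual distances at least $R$, and $N(x,R,k)$ is the largest cardinality of an
$R$-separated subset of $B(x,kR)$. We will often use that a set is covered by
the balls of radius $R$ centred on any of its maximal $R$-separated subsets.

In the next two definitions the inequalities are required for all $x\in X$ and
$0<R\le kR\le1$, with positive constants independent of $x$, $R$ and $k$.

\begin{definition}
We write $(X,d)\in\Upsilon_s$ if $N(x,R,k)\le C_sk^s$, and
$(X,d)\in\Lambda_t$ if $N(x,R,k)\ge C_tk^t$. The infimum of such $s$ is the
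upper dimension of $X$, and the supremum of such $t$ is its lower dimension.
\end{definition}

\begin{definition}
For a Borel probability measure $\mu$ on $X$, we write $\mu\in U_\gamma$ if
$\mu(B(x,kR))\le Ck^\gamma\mu(B(x,R))$, and $\mu\in L_\gamma$ if
$\mu(B(x,kR))\ge ck^\gamma\mu(B(x,R))$.
\end{definition}

A ball of a pseudo-metric need not be a Borel set. Its measure may be read as
either the inner or the outer measure; the proof covers both.

\subsection*{The main theorem}

The following is Theorem 2 of \cite{BG}, in the numbering of the arXiv version.

\begin{theorem}[Bylund--Gudayol]\label{thm}
Suppose that a compact pseudo-metric space $(X,d)$ belongs to
$\Upsilon_s\cap\Lambda_t$, where $0\le t\le s<\infty$. If $s'>s$ and $t'<t$,
then $X$ carries a probability measure $\mu\in U_{s'}\cap L_{t'}$.
\end{theorem}

Every probability measure lies in $L_0$, so $t'=0$ is also allowed when $t=0$.

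\section{Proof of the theorem}

The only outside facts we use are the basic properties of weak convergence of
measures on a compact metric space. We first dispose of the constant $C_d$.

\subsection{The reduction to a metric}

This step is standard, and is not needed if $d$ is already a metric. The lemma
is due to Mac\'{\i}as and Segovia (\cite{MS}). We include the usual chain
argument, which goes back to Frink (\cite{Fr}).

\begin{lemma}\label{metric}
There are $\alpha>0$ and a metric $\rho$ on $X$ with
$d^\alpha\le\rho\le2d^\alpha$.
\end{lemma}

\begin{proof}
Define $\alpha$ by $(3C_d^2)^\alpha=2$ and put $q=d^\alpha$. Then
\begin{equation}\label{three}
q(x,w)\le2\max\{q(x,y),q(y,z),q(z,w)\}.
\end{equation}
Call $\ell=\sum_{i=1}^nq(x_{i-1},x_i)$ the length of the chain $x_0,\dots,x_n$.
We show by induction on $n$ that $q(x_0,x_n)\le2\ell$. This is clear if
$\ell=0$. Otherwise take the largest $j$ for which $x_0,\dots,x_j$ has length
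at most $\ell/2$. Then $j<n$, and $x_{j+1},\dots,x_n$ also has length at most
$\ell/2$. By induction $q(x_0,x_j)$ and $q(x_{j+1},x_n)$ are at most $\ell$.
So is $q(x_j,x_{j+1})$, and (\ref{three}) completes the induction. Now let
$\rho(x,y)$ be twice the infimum of the lengths of chains from $x$ to $y$.
\end{proof}

We claim that \emph{it suffices to treat metric spaces, provided that we
obtain {\rm(\ref{goal})} for $0<R\le kR\le2$}. Indeed, Lemma \ref{metric} gives
\begin{equation}\label{balls}
B_\rho(x,r^\alpha)\subset B_d(x,r)\subset B_\rho(x,2r^\alpha),
\end{equation}
so $(X,\rho)$ is compact, and it also gives
$$
N_d\bigl(x,R^{1/\alpha},(k/2)^{1/\alpha}\bigr)\le N_\rho(x,R,k)
\le N_d\bigl(x,(R/2)^{1/\alpha},(2k)^{1/\alpha}\bigr).
$$
Hence $(X,\rho)\in\Upsilon_{s/\alpha}\cap\Lambda_{t/\alpha}$ (for $k<2$, use
$N_\rho\ge1$ as the lower bound). Let $\mu$ satisfy (\ref{goal}) for $\rho$,
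with exponents $s'/\alpha$, $t'/\alpha$ and radii up to $2$. By (\ref{balls})
and the case $k=2$, $\mu(B_d(x,r))$ is comparable to
$\mu(B_\rho(x,r^\alpha))$ for $r\le1$. Applying (\ref{goal}) for $\rho$ with
$R^\alpha$ and $k^\alpha$ in place of $R$ and $k$, we get
$\mu\in U_{s'}\cap L_{t'}$ for $d$.

\subsection{The main lemma}

From now on $d$ is a metric. Put $D=4^sC_s+1$. Since $t'<t\le s<s'$, we can
fix $A\ge32$ so large that
\begin{equation}\label{A}
DC_sA^s\le A^{s'}\qquad\text{and}\qquad
A^{-s'}+2C_t^{-1}(32/A)^t\le A^{-t'}.
\end{equation}
Put $K=4A^{s'-t'}$. Call a finite Borel measure $\nu$ \emph{balanced at scale
$r$} if
$$
1\le\nu(B(x,r))\le D\qquad\text{for all }x\in X.
$$

\begin{lemma}\label{main}
Let $0<r\le1/2$ and let $\nu$ be balanced at scale $r/A$. Then there is a
function $h$ on $X$ such that
\begin{enumerate}
\item[{\bf (a)}] $A^{-s'}\le h\le A^{-t'}$;
\item[{\bf (b)}] $|\log h(x)-\log h(y)|\le K\,d(x,y)/r$ for all $x,y\in X$;
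\item[{\bf (c)}] the measure $h\nu$ is balanced at scale $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in X$. At most $N(x,r/A,A)$ balls of radius $r/A$ are needed to cover
$B(x,r)$. On the other hand, $B(x,r/8)$ contains $N(x,2r/A,A/32)$ disjoint
balls of radius $r/A$, centred on a $2r/A$-separated subset of $B(x,r/16)$.
Therefore
\begin{equation}\label{count}
\nu(B(x,r))\le DC_sA^s\le A^{s'},\qquad \nu(B(x,r/8))\ge C_t(A/32)^t.
\end{equation}

Let $S$ be a maximal $r/2$-separated subset of $X$, which is finite by
compactness. For $z\in S$ put $\varphi_z(y)=\max\{0,\,1-4d(y,z)/r\}$, and define
$$
\boxed{\;h=A^{-s'}+\sum_{z\in S}a_z\varphi_z,\qquad
a_z=\Bigl(\int\varphi_z\,d\nu\Bigr)^{-1}.\;}
$$
As $\varphi_z\ge1/2$ on $B(z,r/8)$, (\ref{count}) and (\ref{A}) give
$0<a_z\le A^{-t'}-A^{-s'}$. The function $\varphi_z$ vanishes outside
$B(z,r/4)$, and these balls are disjoint, so the sum equals
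$\max_za_z\varphi_z$. This proves {\bf (a)}. It also shows that $h$ is
Lipschitz with constant $4A^{-t'}/r$, which gives {\bf (b)} because
$h\ge A^{-s'}$.

For {\bf (c)}, note that $h\nu$ is the sum of $A^{-s'}\nu$ and of one
probability measure on each ball $B(z,r/4)$, $z\in S$. Any ball $B(x,r)$
contains one of these balls, since $d(x,z)<r/2$ for some $z\in S$. It meets at
most $N(x,r/2,4)\le D-1$ of them, since their centres must lie in $B(x,2r)$.
By (\ref{count}), the term $A^{-s'}\nu$ adds at most $1$ to its mass.
\end{proof}

\subsection{Proof of the theorem}

Put $r_m=A^{-m}/2$ and fix $n\ge1$. Below, $a\approx b$ means that $a/b$ lies
between two positive constants depending only on $(X,d)$, the exponents and
$A$. In particular they do not depend on $n$.

Let $\nu_n$ be the counting measure of a maximal $r_n$-separated subset of
$X$. It is balanced at scale $r_n$, because
$1\le\nu_n(B(x,r_n))\le N(x,r_n,1)\le C_s$. For $m=n-1,\dots,0$ in turn, Lemma
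\ref{main} gives a function $h_m$ such that $\nu_m=h_m\nu_{m+1}$ is balanced
at scale $r_m$. Call the last measure $\mu_n=\nu_0$. Since $X$ is covered by
finitely many balls of radius $r_0$, we have $\mu_n(X)\approx1$. For
$0\le m\le n$,
$$
\mu_n=w_m\nu_m,\qquad\text{where } w_m=h_0h_1\cdots h_{m-1},\quad w_0=1.
$$

If $y\in B(x,r_m)$, then {\bf (b)} gives
$$
|\log w_m(y)-\log w_m(x)|\le K\sum_{j=0}^{m-1}\frac{r_m}{r_j}\le K.
$$
As $\nu_m$ is balanced at scale $r_m$, it follows that
\begin{equation}\label{key}
e^{-K}w_m(x)\le\mu_n(B(x,r_m))\le De^Kw_m(x).
\end{equation}
More generally, let $r_n\le r\le2$ and let $m=m(r)\ge0$ be the least index
with $r_m\le r$. Then $r\approx r_m$ and $\mu_n(B(x,r))\approx w_m(x)$. Here
the lower bound is immediate from (\ref{key}). The upper bound follows from
$r<r_{m-1}$, (\ref{key}) and $w_{m-1}\le A^{s'}w_m$ if $m\ge1$, and from
$\mu_n(X)\approx1$ if $m=0$.

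Now let $r_n\le R\le kR\le2$, and put $m=m(kR)$ and $M=m(R)$. Then
$m\le M\le n$, $A^{M-m}\approx k$, and
$$
\frac{\mu_n(B(x,kR))}{\mu_n(B(x,R))}\approx\frac{w_m(x)}{w_M(x)}
=\prod_{j=m}^{M-1}\frac1{h_j(x)}.
$$
By {\bf (a)} the product lies between $A^{t'(M-m)}$ and $A^{s'(M-m)}$. Thus
$\mu_n$ satisfies (\ref{goal}) for $r_n\le R\le kR\le2$, with $C$ independent
of $n$.

Since $X$ is compact and $\mu_n(X)\approx1$, a subsequence of $(\mu_n)$
converges weakly to a finite non-zero measure $\mu$. Fix $x$ and $k$. For all
but countably many $R\in(0,2/k]$, the spheres of radii $R$ and $kR$ about $x$
are $\mu$-null. For such $R$ the masses of both balls converge, so $\mu$
satisfies (\ref{goal}). The remaining $R$ follow because
$r\mapsto\mu(B(x,r))$ is continuous from the left. Dividing $\mu$ by $\mu(X)$
finishes the proof. \qed

\section{Examples}

One cannot in general take $s'$ equal to the upper dimension, as an example of
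Volberg and Konyagin shows (\cite[Theorem 4]{VK}). On particular sets a
suitable density may still reach both endpoints. We illustrate this with a set
for which the question is raised in Section 4 of the arXiv version of
\cite{BG}. The computation is a routine one with a power weight, and is
independent of the proof above.

Let $F=E_1\cup E_2$, where $E_1$ and $E_2$ are the symmetric Cantor sets built
on $[0,1]$ and $[1,2]$ with ratios $1/3$ and $1/9$. Put $s=\log2/\log3$ and
$t=\log2/\log9$. The natural measures $\sigma_1$ and $\sigma_2$ give masses
comparable to $r^s$ and $r^t$ to balls of radius $r\le1$ centred on $E_1$ and
$E_2$ respectively. Define
$$
d\mu(y)=|y-1|^{t-s}\,d\sigma_1(y)+d\sigma_2(y).
$$
Summing over dyadic annuli about $1$ gives $\mu(B(1,r))\le Cr^t$ for all $r>0$.

Let $x\in F$, $\delta=|x-1|$ and $0<r\le1$. If $r\le\delta/2$, then $B(x,r)$
meets only one of the two Cantor sets, and $|y-1|\approx\delta$ on it. If
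$r>\delta/2$, then $B(x,r)\subset B(1,3r)$, where the weight is at least
$(3r)^{t-s}$, and so $\mu(B(x,r))\approx r^t$. In both cases
$$
\mu(B(x,r))\approx r^s(\delta+r)^{t-s}\quad(x\in E_1),\qquad
\mu(B(x,r))\approx r^t\quad(x\in E_2).
$$
Since $1\le(\delta+kR)/(\delta+R)\le k$, the measure $\mu/\mu(F)$ belongs to
$U_s\cap L_t$.

\begin{thebibliography}{HMZ}

\bibitem[BG]{BG} P. Bylund and J. Gudayol, \emph{On the existence of doubling
measures with certain regularity properties}, Proc. Amer. Math. Soc.
\textbf{128} (2000), 3317--3327; arXiv:math/9804070.

\bibitem[Fr]{Fr} A. H. Frink, \emph{Distance functions and the metrization
problem}, Bull. Amer. Math. Soc. \textbf{43} (1937), 133--142.

\bibitem[HMZ]{HMZ} K. E. Hare, F. Mendivil and L. Zuberman, \emph{Measures
with specified support and arbitrary Assouad dimensions}, arXiv:1908.04592.

\bibitem[KL]{KL} A. K\"aenm\"aki and J. Lehrb\"ack, \emph{Measures with
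predetermined regularity and inhomogeneous self-similar sets}, Ark. Mat.
\textbf{55} (2017), 165--184.

\bibitem[KRS]{KRS} A. K\"aenm\"aki, T. Rajala and V. Suomala, \emph{Existence
of doubling measures via generalised nested cubes}, Proc. Amer. Math. Soc.
\textbf{140} (2012), 3275--3281.

\bibitem[Ka]{Kah} J.-P. Kahane, \emph{Trois notes sur les ensembles parfaits
lin\'eaires}, Enseignement Math. \textbf{15} (1969), 185--192.

\bibitem[LS]{LS} J. Luukkainen and E. Saksman, \emph{Every complete doubling
metric space carries a doubling measure}, Proc. Amer. Math. Soc. \textbf{126}
(1998), 531--534.

\bibitem[MS]{MS} R. A. Mac\'{\i}as and C. Segovia, \emph{Lipschitz functions
on spaces of homogeneous type}, Adv. Math. \textbf{33} (1979), 257--270.

\bibitem[Ma]{Mat} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean
Spaces}, Cambridge University Press, 1995.

\bibitem[VK]{VK} A. L. Volberg and S. V. Konyagin, \emph{On measures with the
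doubling condition}, Math. USSR-Izv. \textbf{30} (1988), 629--638.

\bibitem[Wu]{Wu} J.-M. Wu, \emph{Hausdorff dimension and doubling measures on
metric spaces}, Proc. Amer. Math. Soc. \textbf{126} (1998), 1453--1459.

\end{thebibliography}

\end{document}
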